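\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Hausdorff Dimension and Rectifiability of Equilibrium
Measures Associated to Hessian Operators
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 31C45;
Secondary 35J60, 28A75, 28A78, 31B15.
\endgraf {\it Key words and phrases}. Hessian measure, equilibrium measure,
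Jones--Wolff theorem, Hausdorff dimension, rectifiability, mean convexity,
Hopf lemma.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.4cm}

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $2\le k\le n$ and let $\mu_K$ be the equilibrium measure of a compact set
$K\subset\rn$ for the $k$-Hessian operator. We prove that the Jones--Wolff
bound $\dim\mu_K\le n-1$, which is false for the Laplacian when $n\ge3$, holds
for all such $k$, $n$ and $K$. In fact, the whole support of $\mu_K$ has finite
$(n-1)$-dimensional Hausdorff measure. The support is rectifiable when $k\ge3$,
whereas, for $k=2$ and any $n\ge3$, it can be purely unrectifiable and of
positive measure. For $k\ge n/2$, we also prove a Hopf lemma at almost every
point with respect to the Hessian measure.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

The dimension problem for harmonic measure asks how large a set is needed to
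carry the equilibrium charge of an arbitrary conductor. For a Borel measure
$\mu$, let $\dim\mu$ be the least Hausdorff dimension of a set of full measure.
After the work of Carleson \cite{Ca85} on Cantor sets and of Makarov \cite{Ma85}
on simply connected domains, Jones and Wolff \cite{JW88} proved that the
equilibrium measure $\mu_K$ of any compact set $K\subset\rn$ satisfies
\begin{equation}\label{JW}
\dim\mu_K\le n-1
\end{equation}
when $n=2$. Wolff \cite{Wo93} then showed that $\mu_K$ is carried by a set of
$\sigma$-finite length. When $n\ge3$, Wolff's snowflakes \cite{Wo95,LVV05} show
that \eqref{JW} is false. What remains true is Bourgain's estimate
$\dim\mu_K\le n-b_n$ with $b_n>0$; see \cite{Bo87} and, for recent bounds on
$b_n$, \cite{ABG26,P1,P2}.

The same problem has been studied for nonlinear operators. For the
$p$-Laplacian, Akman, Lewis and Vogel \cite{ALV15} obtained a carrier of
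$\sigma$-finite $(n-1)$-dimensional measure when $p>n$, and also when $p=n$ and
the boundary is uniformly fat. For the complex Monge--Amp\`ere operator, Binder
and DeMarco \cite{BD03} proved the analogue of \eqref{JW} for filled Julia sets
of regular polynomial endomorphisms.

This article treats the Hessian operators, which lead from the Laplacian to the
real Monge--Amp\`ere operator. For a symmetric $n\times n$ matrix $M$, let
$S_k(M)$ be the $k$-th elementary symmetric function of its eigenvalues. An
upper semicontinuous function $u$ on an open set $D\subset\rn$, not identically
$-\infty$ on any component, is \emph{$k$-convex} if $S_k(D^2u)\ge0$ in the
viscosity sense. We then write $u\in\Phi^k(D)$. Thus $\Phi^1$ consists of the
subharmonic functions and $\Phi^n$ of the convex ones. Trudinger and Wang
\cite{TW99} extended $S_k(D^2u)\,dx$ to a Radon measure $\mu_k[u]$, the
\emph{Hessian measure}, for every $u\in\Phi^k(D)$.

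Let $\Omega$ be an open ball and $K\subset\Omega$ a compact set. Denote by $u_K$
the upper semicontinuous regularization of
\begin{equation}\label{uK}
\sup\left\{v\in\Phi^k(\Omega):\ v\le1\text{ in }\Omega,\ v\le0\text{ on }K\right\}.
\end{equation}
Then $u_K\in\Phi^k(\Omega)$ and $0\le u_K\le1$. The \emph{$k$-Hessian equilibrium
measure} $\mu_K:=\mu_k[u_K]$ is supported in $K$, and its mass is the Hessian
capacity of $K$; see Labutin \cite{La02} and Trudinger and Wang \cite{TW02}.
These two papers extended much of classical potential theory to the Hessian
operators, and gradient potential estimates were recently obtained in
\cite{He26,LMZ26}. The regularity of the potential has been studied for convex
and for star-shaped conductors in \cite{MZ22,Xi22,P3}. When $k=n$, the measure
$\mu_K$ lives on the boundary of the convex hull of $K$, so \eqref{JW} is clear.
When $2\le k<n$, we know of no earlier upper bound for $\dim\mu_K$, other than
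$n$, that is valid for all $K$.

Our main result, proved in Section \ref{s7}, reads as follows.

\begin{thm}\label{main}
Let $2\le k\le n$.
\begin{enumerate}
\item[\rm(i)] There is a constant $C_{(n)}$ such that, for every compact
$K\subset\Omega$ and every ball $B\subset\rn$,
\begin{equation}\label{area}
\hn(B\cap\supp\mu_K)\le C_{(n)}\,\hn(\partial B).
\end{equation}
In particular, $\hn(\supp\mu_K)<\infty$ and \eqref{JW} holds.
\item[\rm(ii)] If $k\ge3$, then $\supp\mu_K$ is rectifiable for every $K$, and
\eqref{area} holds with $C_{(n)}=1$.
\item[\rm(iii)] If $k=2$ and $n\ge3$, then there is a compact $K\subset\Omega$
such that $\supp\mu_K$ is purely unrectifiable and $\hn(\supp\mu_K)>0$.
\item[\rm(iv)] If $k\ge n/2$, then $\mu_K$ is carried by a rectifiable set for
every $K$.
\end{enumerate}
\end{thm}

Together with \cite{JW88,Wo95,LVV05}, this decides the validity of \eqref{JW}
for all Hessian operators: \emph{for $n\ge2$, the bound holds for every $K$ if
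and only if $k\ge2$ or $n=2$.} The conformal index $k=n/2$, which corresponds to
$p=n$, is therefore not a threshold for \eqref{JW}. Unlike the planar theorem,
(i) bounds the closed support and not only a carrier. If $K$ is a ball
concentric with $\Omega$, then $\mu_K$ is a multiple of surface measure, so the
exponent $n-1$ and the constant in (ii) are optimal. Part (iv) goes beyond (ii)
when $k=2$ and $n\le4$. It shows that, for $n\in\{3,4\}$, the measure in (iii) is
singular with respect to $\hn$.

We derive Theorem \ref{main} from three local propositions about zero sets.

\begin{defn}
For a nonnegative $u\in\Phi^k(D)$, let $Z(u):=\{x\in D:\ u(x)=0\}$, and let
$\Sigma(u)$ be the set of points of $Z(u)$ that are not interior to $Z(u)$.
\end{defn}

Both are Borel sets. They need not be closed, since $u$ may be discontinuous
when $k\le n/2$.

\begin{prop}\label{pA}
Let $2\le k\le n$, let $u\in\Phi^k(D)$ be nonnegative and let $B\Subset D$ be a
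ball. Then $\hn(\Sigma(u)\cap B)\le C_{(n)}\hn(\partial B)$. If $k\ge3$, then
$\Sigma(u)$ is rectifiable and one can take $C_{(n)}=1$.
\end{prop}

The proof is in Section \ref{s4}. It starts from the known fact that the level
sets of a $2$-convex function are mean convex, which has no counterpart for
$k=1$. Their areas are then bounded by a calibration argument familiar from
curvature flows (see \cite{Wh00,HI01}). We pass from the level sets to
$\Sigma(u)$ by the covering argument behind Gustin's boxing inequality
\cite{Gu60}. For $k\ge3$, the total mean curvatures are bounded as well, and
Allard's compactness theorem applies.

\begin{prop}\label{pB}
Let $n\ge3$. There is a continuous nonnegative $u\in\Phi^2(\rn)$ such that $Z(u)$
is compact, is totally disconnected, and contains a purely unrectifiable compact
set of positive $\hn$ measure.
\end{prop}

The construction occupies Section \ref{s5}. We show that a mean convex body can
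be shrunk, through mean convex bodies, to a cloud of arbitrarily small pieces
with an arbitrarily small loss of total area. The basic move draws a thin needle
out of the moving boundary and cuts it into beads. That thin handles are
compatible with positive mean curvature goes back to Lawson and Michelsohn
\cite{LM84}. What we need in addition is that the beads retain a fixed fraction
of the area that would otherwise be lost.

\begin{prop}\label{pC}
Let $n\ge2$, $1\le k\le n$, and let $u\in\Phi^k(D)$ be nonnegative. The following
hold for $\mu_k[u]$-almost every $x\in Z(u)$.
\begin{enumerate}
\item[\rm(i)] If $k\ge n/2$, then
$\limsup_{r\to0}r^{-1}\sup_{B(x,r)}u>0$.
\item[\rm(ii)] If $k\ge2$, then
$\limsup_{r\to0}r^{-1-1/k}\sup_{B(x,r)}u=\infty$.
\end{enumerate}
\end{prop}

This is proved in Section \ref{s6}. When $n=2$ and $k=1$, Jensen's formula turns
(i) into the positivity of the upper $1$-density of $\Delta u$, so (i) contains
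Wolff's theorem \cite{Wo93}. As in \cite{Ca85,JW88,ALV15}, the proof rests on a
lower bound for the integral of $\log|\nabla u|$. Those papers modify the domain
or restrict its geometry. We instead replace $u$ by the solution of an obstacle
problem, which is Lipschitz and carries at least as much mass on the exceptional
set.

\begin{rem}
Two questions are not answered here. We do not know whether Proposition
\ref{pC}(i) holds for $2\le k<n/2$, nor whether Theorem \ref{main}(iv) holds for
$k=2$ and $n\ge5$.
\end{rem}

Two preparatory sections precede the proofs. Section \ref{s2} collects facts on
Hessian measures, Newton tensors and rectifiable sets. Section \ref{s3} studies
the measure given by the mean curvature of the level sets of a $2$-convex
function.

Our notation is as follows. Balls are open and $B_r:=B(0,r)$. We write $|A|$ for
Lebesgue measure, $A^\ep$ for the open $\ep$-neighborhood of $A$, and
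$\Per(A,G)$ for the perimeter of $A$ in an open set $G$. The relation
$A\Subset G$ means that $\overline A$ is a compact subset of $G$. A set is
\emph{rectifiable} if $\hn$-almost all of it is covered by countably many
Lipschitz images of $\mathbb R^{n-1}$. It is \emph{purely unrectifiable} if it
meets every rectifiable set in an $\hn$-null set. The letters $C$ and $c$ stand
for positive constants whose values may change, and $C_{(n)}$ depends only on
$n$. Finally, $t_+:=\max\{t,0\}$.

\section{Preliminaries}\label{s2}

\subsection{$k$-convex functions and Hessian measures}

Let $\Gamma_k$ be the closed convex cone of symmetric matrices with $S_j\ge0$ for
$1\le j\le k$. Its interior $\Gamma_k^\circ$ is given by the strict inequalities
and equals $\Gamma_k\cap\{S_k>0\}$. Both cones are stable under addition of
nonnegative matrices. A $C^2$ function is $k$-convex exactly when its Hessian
takes values in $\Gamma_k$. The next lemma is taken from
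\cite[Theorem 1.1 and Section 2]{TW99}. Its first part holds because
$k$-convexity amounts to subharmonicity for a family of constant coefficient
operators.

\begin{lem}[\cite{TW99}]\label{TW}
\begin{enumerate}
\item[\rm(i)] The class $\Phi^k(D)$ is a convex cone, contains the convex
functions, and is contained in $\Phi^j(D)$ for $j\le k$. Being $k$-convex is a
local property. It is preserved by translations, maxima, locally uniform limits,
and upper regularized suprema of families that are locally bounded above.
\item[\rm(ii)] The radial mollifications of $u\in\Phi^k(D)$ are $k$-convex,
decrease pointwise to $u$, and converge to $u$ in $W^{1,1}_{\rm loc}$. If $k\ge2$,
then $\nabla u\in BV_{\rm loc}$.
\item[\rm(iii)] The measure $\mu_k[u]$ depends locally on $u$ and equals
$S_k(D^2u)\,dx$ for $u\in C^2$. If $u_i\to u$ in $L^1_{\rm loc}$, with
$u_i,u\in\Phi^k(D)$, then $\mu_k[u_i]\to\mu_k[u]$ weakly.
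\end{enumerate}
\end{lem}

By mollification, a $k$-convex function $w\in C^{1,1}_{\rm loc}$ satisfies
$D^2w\in\Gamma_k$ almost everywhere and $\mu_k[w]=S_k(D^2w)\,dx$.

\begin{rem}\label{glue}
Let $u\in\Phi^k(D)$ be nonnegative and $B_r\Subset B_{r'}\Subset D$. For large $a$,
we have $a(|x|^2-r^2)>u$ near $\partial B_{r'}$. Hence $\max\{u,a(|x|^2-r^2)\}$,
continued by $a(|x|^2-r^2)$ outside $B_{r'}$, is a nonnegative function in
$\Phi^k(\rn)$ that equals $u$ in $B_r$.
\end{rem}

\subsection{Newton tensors}

Put $S_0:=1$ and $S_j:=0$ for $j>n$. The \emph{Newton tensors} of $M$ are
$T_0:=I$ and $T_j:=S_j(M)I-T_{j-1}M$. They commute with $M$, and
$\tr(T_{j-1}M)=jS_j(M)$. If $\lambda$ is the vector of eigenvalues of $M$, then
those of $T_j$ are $S_j(\lambda|i)$, where $(\lambda|i)$ is $\lambda$ with the
$i$-th entry deleted. For $j\le k-1$, the matrix $T_j$ is nonnegative on
$\Gamma_k$ and positive definite on $\Gamma_k^\circ$. For smooth $w$, the rows of
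$T_j(D^2w)$ are divergence free. See \cite{Re73,TW99} for these facts.

Given a function $w$, we evaluate $S_j$ and $T_j$ at $M:=D^2w$ and write
\[
q:=|\nabla w|^2,\qquad P_j:=\langle T_j\nabla w,\nabla w\rangle .
\]
Since $\nabla q=2M\nabla w$, every smooth function $\phi$ on $[0,\infty)$ and every
$j\ge1$ satisfy
\begin{align}\label{div}
\dv\big(\phi(q)T_{j-1}\nabla w\big)
&=j\phi(q)S_j+2\phi'(q)\langle T_{j-1}M\nabla w,\nabla w\rangle\\
&=[j\phi(q)+2q\phi'(q)]S_j-2\phi'(q)P_j.\notag
\end{align}
This remains true in the sense of distributions for $w\in C^{1,1}_{\rm loc}$,
because the Hessians of the mollifications converge boundedly almost everywhere.
In particular, if $w$ is $k$-convex, $1\le j\le k-1$ and $\delta>0$, then
\begin{equation}\label{X}
X_{j,\delta}:=\frac{T_{j-1}\nabla w}{(q+\delta)^{j/2}}
\qquad\text{satisfies}\qquad
\dv X_{j,\delta}=j\,\frac{\delta S_j+P_j}{(q+\delta)^{1+j/2}}\ge0.
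\end{equation}
Similar fields, with nonnegative powers of the gradient, appear in
\cite[Section 4]{TW99}. If $w$ is smooth and $\nabla w\ne0$, the mean curvature of
its level sets is
\begin{equation}\label{h}
h_w:=\dv\frac{\nabla w}{|\nabla w|}=\frac{P_1}{|\nabla w|^3}.
\end{equation}

\begin{lem}\label{mass}
If $u,v\in\Phi^k(V)$ agree outside a compact subset of $V$, then
$\mu_k[u](V)=\mu_k[v](V)$.
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(V)$, $0\le\eta\le1$, equal $1$ near that compact set. For
smooth $w$, \eqref{div} gives
$k\int\eta S_k=-\int\langle T_{k-1}\nabla w,\nabla\eta\rangle$. The right side is
the same for fine mollifications of $u$ and of $v$. Hence
$\int\eta\,d\mu_k[u]=\int\eta\,d\mu_k[v]$. The integrals of $1-\eta$ agree by
locality.
\end{proof}

\subsection{Rectifiable sets}

We use the following classical results; see \cite[6.4]{Al72},
\cite[Theorem 3.78]{AFP00} and \cite[Theorems 6.9 and 17.6]{Mat95}.

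\begin{lem}\label{GMT}
\begin{enumerate}
\item[\rm(i)] {\rm(Allard)} Let $N_i$ be smooth closed hypersurfaces in a fixed
ball, with mean curvatures $h_i$, such that
$\sup_i\int_{N_i}(1+|h_i|)\,d\hn<\infty$. Then a subsequence of the measures
$\hn|_{N_i}$ converges weakly to $\theta\,\hn|_N$, where $N$ is a rectifiable
Borel set and $\theta$ takes positive integer values.
\item[\rm(ii)] {\rm(Federer--Vol'pert)} If $F\in BV_{\rm loc}(D)$, then, for every
$x$ outside a rectifiable set, there is a $p$ such that
$r^{-n}\int_{B(x,r)}|F-p|\to0$ as $r\to0$.
\item[\rm(iii)] A Radon measure $m$ with $m(B(x,r))\le Cr^{n-1}$ for all balls is
absolutely continuous with respect to $\hn$. A rectifiable Borel set of finite
$\hn$ measure has $(n-1)$-density $1$ at $\hn$-almost all of its points.
\end{enumerate}
\end{lem}

\section{The mean curvature measure of a $2$-convex function}\label{s3}

For $u\in\Phi^2(D)$, let $\nu_u:=\nabla u/|\nabla u|$ where $\nabla u\ne0$, and
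$\nu_u:=0$ elsewhere.

\begin{lem}\label{m}
The distribution $m_u:=\dv\nu_u$ is a nonnegative Radon measure, and
$m_u(B)\le\hn(\partial B)$ for every ball $B\Subset D$.
\end{lem}

\begin{proof}
Apply \eqref{X} with $j=1$ to the mollifications of $u$. The field $X_{1,\delta}$
is a Lipschitz function of the gradient, so Lemma \ref{TW}(ii) gives
$\dv[\nabla u\,(|\nabla u|^2+\delta)^{-1/2}]\ge0$. Letting $\delta\to0$, we obtain
$m_u\ge0$. Since $|\nu_u|\le1$, we have $\int\eta\,dm_u\le\int|\nabla\eta|$ for all
test functions $\eta$. Radial cutoffs give the stated bound.
\end{proof}

\begin{lem}\label{per}
Let $u\in\Phi^2(D)$ be nonnegative and $B(x,r)\Subset D$.
\begin{enumerate}
\item[\rm(i)] For every $t\ge0$, $\Per(\{u>t\},B(x,r))\le\hn(\partial B(x,r))$.
\item[\rm(ii)] If $x\in\Sigma(u)$, then $|\{u>0\}\cap B(x,r)|\ge2^{-n}|B(x,r)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A:=\{u>t\}$ and $v_\tau:=\min\{1,(u-t)_+/\tau\}$. Let $\eta\ge0$ be Lipschitz
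with compact support in $D$. Then $\eta v_\tau$ is a nonnegative $W^{1,1}$ function
with compact support. Testing $m_u\ge0$ on its mollifications gives
$\int\nu_u\cdot\nabla(\eta v_\tau)\le0$. As
$\nu_u\cdot\nabla v_\tau=|\nabla v_\tau|$, this yields
\[
\int\eta|\nabla v_\tau|\le\int v_\tau|\nabla\eta|\le\int_A|\nabla\eta|.
\]
Put $V(s):=|A\cap B(x,s)|$. Take $\eta$ radial, equal to $1$ on $B(x,s)$ and
decreasing linearly to $0$ at radius $s+\ep$. Since $v_\tau\to\mathbf 1_A$ as
$\tau\to0$, lower semicontinuity gives
\begin{equation}\label{PV}
\Per(A,B(x,s))\le\frac{V(s+\ep)-V(s)}{\ep}.
\end{equation}
Taking $s=r$ and $\ep\to0$ proves (i).

Now let $t=0$ and $x\in\Sigma(u)$. A subharmonic function that vanishes almost
everywhere in a ball vanishes identically there. Hence $V(s)>0$ for all $s>0$. By
the isoperimetric inequality and \eqref{PV}, for almost every $s<r$,
\[
n|B_1|^{1/n}V(s)^{1-1/n}\le\Per(A\cap B(x,s),\rn)
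=\Per(A,B(x,s))+V'(s)\le2V'(s).
\]
Thus $(V^{1/n})'\ge|B_1|^{1/n}/2$, and (ii) follows by integration.
\end{proof}

\begin{lem}\label{box}
Let $u\in\Phi^2(D)$ be nonnegative, $G\Subset D$ open, and $F\subset\Sigma(u)$ with
$F\Subset G$. Let $A_i$ be sets of finite perimeter in $G$ such that
$F\cap\overline{A_i}=\emptyset$ and $|(G\cap\{u>0\})\setminus A_i|\to0$. Then
\[
\hn(F)\le C_{(n)}\liminf_{i\to\infty}\Per(A_i,G).
\]
\end{lem}

\begin{proof}
Fix $0<\delta<\dist(F,\partial G)$ and let
$\theta_i(x,r):=|A_i\cap B(x,r)|/|B(x,r)|$. By Lemma \ref{per}(ii), for all large
$i$ we have $\theta_i(x,\delta)>2^{-n-1}$ at every $x\in F$. On the other hand,
$\theta_i(x,r)=0$ for small $r$. So each $x\in F$ has a radius $r_x<\delta$ with
$\theta_i(x,r_x)=2^{-n-1}$. The relative isoperimetric inequality gives
\[
r_x^{n-1}\le C_{(n)}\Per(A_i,B(x,r_x)).
\]
Choose a disjoint subfamily of the balls $B(x,r_x)$ whose five-fold dilates cover
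$F$. Summing over it, we get $\hn_{10\delta}(F)\le C_{(n)}\Per(A_i,G)$. Now let
$i\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Proof of Proposition \ref{pA}}\label{s4}

\begin{proof}[Proof of Proposition \ref{pA}]
The sets $A_i:=\{u>1/i\}$ increase to $\{u>0\}$. Their closures in $D$ miss $Z(u)$
because $u$ is upper semicontinuous. For a ball $B'\Subset B$, Lemmas \ref{box}
and \ref{per}(i) therefore give
$\hn(\Sigma(u)\cap B')\le C_{(n)}\hn(\partial B)$. Letting $B'$ increase to $B$
proves the first assertion.

Let $k\ge3$ and assume that $B=B_r$. The Borel set $\Sigma(u)\cap B$ has finite
measure. By inner regularity, it suffices to show that every compact
$F\subset\Sigma(u)\cap B$ is rectifiable and satisfies
$\hn(F)\le\hn(\partial B)$. By Remark \ref{glue}, we may assume that
$u\in\Phi^k(\rn)$ and that $u=a(|x|^2-r^2)>2$ for $|x|\ge R-2$, where $R$ is large.

The mollifications of $u$ decrease to $0$ on $F$, and they do so uniformly by
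Dini's theorem. For each $i$, choose a mollification $w_i\ge u$, of radius at most
$1$, with $w_i<1/i$ on $F$. Choose also a regular value $t_i\in(1/i,2/i)$ of $w_i$.
Then $N_i:=\{w_i=t_i\}$ is a smooth closed hypersurface in $B_R$, and its area is
at most $\hn(\partial B_R)$ by Lemma \ref{per}(i). Its mean curvature $h_{w_i}$ is
nonnegative by \eqref{h}.

Since $k\ge3$, the field $X_{2,\delta}$ of $w_i$ has nonnegative divergence. On a
regular level set, its normal component tends to $h_{w_i}$ as $\delta\to0$. Near
$\partial B_R$, the function $w_i-a|x|^2$ is constant. The divergence theorem in
$B_R\cap\{w_i>t_i\}$ thus gives
\[
\int_{N_i}h_{w_i}\,d\hn\le\frac{n-1}{R}\,\hn(\partial B_R).
\]
By Lemma \ref{GMT}(i), after passing to a subsequence, $\hn|_{N_i}$ converges
weakly to $\varrho=\theta\hn|_N$, with $N$ rectifiable and $\theta\ge1$.

The sets $\{w_i>t_i\}$ contain $\{u>2/i\}$, and their closures miss $F$. Let
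$F'\subset F$ be compact and let $G$ be a bounded neighborhood of $F'$. Lemma
\ref{box} gives $\hn(F')\le C_{(n)}\varrho(\overline G)$, and hence
$\hn(F')\le C_{(n)}\varrho(F')$. Applying this to the compact subsets of
$F\setminus N$, we find that $\hn(F\setminus N)=0$. So $F$ is rectifiable.
Finally, by Lemma \ref{per}(i),
\[
\hn(F)\le\varrho(B)\le\liminf_{i\to\infty}\hn(N_i\cap B)\le\hn(\partial B).
\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{pB}}\label{s5}

In this section $n\ge3$. We say that a smooth function $f$ satisfies (M) at a
point if, at that point,
\begin{equation}\tag{M}
D^2f+\lambda\nabla f\otimes\nabla f\in\Gamma_2^\circ
\qquad\text{for some }\lambda>0.
\end{equation}
This condition is open and persists when $\lambda$ increases. It passes from $f$
to $\beta\circ f$ whenever $\beta$ is smooth and $\beta'>0$. If it holds on a
compact set, then $D^2e^{\lambda f}\in\Gamma_2^\circ$ on that set for all large
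$\lambda$. At a critical point, (M) says that $D^2f\in\Gamma_2^\circ$. At any other
point, it is equivalent to
\begin{equation}\label{Mh}
\Delta f-\langle D^2f\,\nu,\nu\rangle>0,\qquad\text{where }\nu:=\nabla f/|\nabla f|.
\end{equation}
Indeed, $S_2(M+\lambda\xi\otimes\xi)=S_2(M)+\lambda\langle T_1(M)\xi,\xi\rangle$,
which shows that \eqref{Mh} implies (M). The converse holds because $T_1$ is
positive definite on $\Gamma_2^\circ$ and
$\langle T_1(M+\lambda\xi\otimes\xi)\xi,\xi\rangle$ does not depend on $\lambda$.

Call $f\in C^\infty(\rn)$ \emph{admissible} if it satisfies (M) everywhere and
equals $|x|^2$ outside a compact subset of $B_1$. Then
$e^{\lambda f}\in\Phi^2(\rn)$ for large $\lambda$, so Lemma \ref{m} applies to
$m_f:=\dv\nu_f$. Matrices in $\Gamma_2^\circ$ have rank at least $2$. Hence the
critical set $\Crit f$ lies locally in a submanifold of codimension $2$, and
$m_f(\Crit f)=0$ by Lemma \ref{GMT}(iii). Outside $\Crit f$, the measure $m_f$ has
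the smooth positive density $h_f$.

A \emph{cell} of $f$ is a bounded open set $V$ such that, for some number $c_V$,
we have $f<c_V$ in $V$, while $f=c_V$ and $\nabla f\ne0$ on $\partial V$. The field
$\nu_f$ is smooth near $\partial V$ and is the outer normal there. Therefore
\begin{equation}\label{cell}
m_f(V)=\hn(\partial V).
\end{equation}

\begin{lem}\label{needle}
There is a constant $c_0\in(0,1)$, depending only on $n$, with the following
property. Let $f$ be admissible, $x_0\in B_1\setminus\Crit f$, and let $B$ be any
sufficiently small ball centered at $x_0$. Then there is an admissible
$\widehat f$, equal to $f$ outside a compact subset of $B$, which has finitely
many cells $V_j\Subset B$ with disjoint closures and
$\sum_jm_{\widehat f}(V_j)\ge c_0m_f(B)$.
\end{lem}

\begin{proof}
The construction is local. After a similarity of $\rn$ and an increasing affine
change of $f$, we may assume that $x_0=0$, $f(0)=0$, $\nabla f(0)=e_n$ and
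$h_f(0)=1$. Let $B=B_{3\ell}$. For small $\ell$ we have $m_f(B)\le2|B|$. By
\eqref{cell}, it is enough to produce cells of total boundary area at least
$c\ell^n$. In this proof, $c$ and $C$ depend only on $n$, whereas $C_f$ may depend
on $f$ but not on $\ell$.

\emph{Step 1: the perturbation.}
Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on
$[1,\infty)$. Fix $s_0\in(0,1)$ such that $(1+s_0^2)^{-(n-1)/2}\ge3/4$ and
$(n-1)s_0^2\le1/4$. We shall choose a large constant $\Lambda$ and then a small
constant $\kappa$, both depending only on $n$. Define $\rho$ by
\[
\rho^{n-2}=\kappa\ell^{n-1}.
\]
Then $\rho/\ell=(\kappa\ell)^{1/(n-2)}$ tends to $0$ with $\ell$, and
$\rho/\ell\ge\kappa\ell$ for small $\ell$. Write $x=(x',t)$, $r:=|x'|$ and
$s:=r/\rho$, and put
\begin{gather*}
p(r):=\frac{\Lambda s\,e^{r^2/\ell^2}}{(1+s^2)^{(n-1)/2}}\,\eta(r/\ell),\qquad
\phi(x):=-\int_r^\infty p(\tau)\,d\tau,\\
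v(x):=\phi(x)+2\rho\,\eta(s/s_0)\,[\cos(t/\rho)-1].
\end{gather*}
The function $v$ is smooth and nonpositive, and it vanishes for $r\ge\ell$. Also,
$\|v\|_\infty\le C\Lambda\rho\log(\ell/\rho)=o(\ell)$. Let $e_r:=(x'/r,0)$, and let
$\Pi$ be the orthogonal projection onto $\{e_r,e_n\}^\perp$. Then
\[
\nabla\phi=p\,e_r,\qquad D^2\phi=p'\,e_r\otimes e_r+\frac pr\,\Pi .
\]
For $r\le\ell/2$, logarithmic differentiation gives
\begin{equation}\label{gamma}
p'=\frac pr\,[\gamma-(n-2)],\qquad
\gamma:=\frac{n-1}{1+s^2}+\frac{2r^2}{\ell^2}\ge\frac{r^2}{\ell^2}+\kappa\ell .
\end{equation}
The inequality follows from $(1+s^2)^{-1}+s^2b^2\ge2b-b^2\ge b$ with
$b=\rho/\ell$.

\emph{Step 2: $f+v$ satisfies {\rm(M)} on $\overline B$ for small $\ell$.}
Suppose first that $s\le s_0$. By the choice of $s_0$, both $p'$ and $p/r$ lie
between $\Lambda/(2\rho)$ and $2\Lambda/\rho$. Since $n-1\ge2$, the matrix
$(\rho/\Lambda)D^2\phi$ stays in a compact subset of $\Gamma_2^\circ$ that depends
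only on $n$. It differs from $(\rho/\Lambda)D^2(f+v)$ by at most
$C/\Lambda+C_f\rho$. We fix $\Lambda$ so large that this forces
$D^2(f+v)\in\Gamma_2^\circ$ for small $\ell$, and also so large that
\[
\Psi(s):=\Lambda\int_0^s\frac{\tau\,d\tau}{(1+\tau^2)^{(n-1)/2}}
\qquad\text{satisfies}\qquad\Psi(1)\ge4.
\]

Suppose next that $s>s_0$, so that $v=\phi$. Then
$|\nabla(f+v)-e_n-pe_r|\le C_f\ell$. This gradient is nonzero, and its direction
$\nu$ satisfies $|\Pi\nu|\le C_f\ell$ and $|\nu-e_n|\le2p+C_f\ell$. Since $h_f(0)=1$,
\begin{equation}\label{amb}
\Delta f-\langle D^2f\,\nu,\nu\rangle\ge1-C_f(\ell+p).
\end{equation}
Let $r\le\ell/2$ and put $\nu_r:=\nu\cdot e_r$. By \eqref{gamma},
\[
\Delta\phi-\langle D^2\phi\,\nu,\nu\rangle
=\frac pr\left[\gamma(1-\nu_r^2)+(n-2)\nu_r^2-|\Pi\nu|^2\right]
\ge\frac pr\left[\min\{\gamma,1\}-C_f\ell^2\right].
\]
Adding \eqref{amb}, we bound the left side of \eqref{Mh} for $f+v$ from below by
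\[
1-C_f\ell+\frac pr\left[\min\{\gamma,1\}-C_f(r+\ell^2)\right].
\]
We have $C_fr\le r^2/\ell^2+C_f^2\ell^2$. So, by \eqref{gamma}, the bracket is
nonnegative for small $\ell$, and \eqref{Mh} holds. Finally, for $r\ge\ell/2$ we
have $p\le C\Lambda\kappa\ell$ and $|D^2\phi|\le C\Lambda\kappa$. We fix $\kappa$ so
small that $|\Delta\phi-\langle D^2\phi\,\nu,\nu\rangle|\le1/2$ there. Then
\eqref{amb} again gives \eqref{Mh}.

\emph{Step 3: cutting off the ends and smoothing.}
Let $\beta(\tau):=\tau-\|v\|_\infty\,\eta(|\tau|/\ell)$. Since
$\|v\|_\infty=o(\ell)$, we have $\beta'>0$. On $\overline B$ define
\[
g:=\max\{f+v,\ \beta\circ f\}.
\]
Then $g=f$ where $r\ge\ell$ or $|f|\ge\ell$, and $g=f+v$ where $|f|\le\ell/2$.
Because $|f-t|\le C_f\ell^2$, it follows that $g=f$ outside $B_{2\ell}$ and that
$g=f+v$ where $|t|\le\ell/4$.

Both functions in the maximum satisfy (M). Hence, for some $\lambda,\delta>0$, the
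function $G:=e^{\lambda g}$ is such that $G-\delta|x|^2\in\Phi^2(B)$. Its
mollifications $G_\ep$ thus have Hessians in $\Gamma_2^\circ$. Take
$\xi\in C_c^\infty(B)$, $0\le\xi\le1$, equal to $1$ near $\overline{B_{2\ell}}$, and
put
\[
\widehat f:=\lambda^{-1}\log\left[\xi G_\ep+(1-\xi)G\right]\ \text{ in }B,
\qquad\widehat f:=f\ \text{ elsewhere}.
\]
On compact subsets of $B\setminus\overline{B_{2\ell}}$, we have $G_\ep\to G$ in $C^2$.
So $\widehat f$ is admissible for small $\ep$, and we may also assume that
$|\widehat f-g|\le\rho/10$ in $B$.

\emph{Step 4: the cells.}
Consider the points $z_j:=(0,(2j+1)\pi\rho)$, $j\in\mathbb Z$, with
$|z_j|\le\ell/8$. There are at least $c\ell/\rho$ of them. Let
$Q:=\{y:\ |y'|\le1,\ |y_n|\le3\}$. The cylinders $z_j+\rho Q$ are disjoint, and
$g=f+v$ on them. As $\ell\to0$, uniformly in $j$ and in $y\in Q$,
\[
\frac{g(z_j+\rho y)-g(z_j)}{\rho}\ \longrightarrow\
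g_0(y):=y_n+\Psi(|y'|)+4-2\eta(|y'|/s_0)(1+\cos y_n).
\]
We have $g_0(0)=0$ and $g_0(y)\ge y_n+\Psi(|y'|)+2-2\cos y_n$. Since
$-1-2\cos3>0.9$ and $\Psi(1)\ge4$, it follows that $g_0\ge0.9$ on $\partial Q$.
Also, $g_0\le0.1$ on a ball $B_b\subset Q$, with $b$ depending only on $n$.

For small $\ell$, choose a regular value $c_j$ of $\widehat f$ between
$g(z_j)+0.3\rho$ and $g(z_j)+0.7\rho$. The component $V_j$ of $\{\widehat f<c_j\}$
that contains $z_j$ is a cell, and $B(z_j,b\rho)\subset V_j\subset z_j+\rho Q$. By
the isoperimetric inequality,
\[
\sum_j\hn(\partial V_j)\ge c\,\frac\ell\rho\,\rho^{n-1}=c\kappa\ell^n.\qedhere
\]
\end{proof}

The constant $c_0$ does not depend on $f$. We can therefore apply the lemma again
to the mass that the cells have missed.

\begin{lem}\label{frag}
Let $f$ be admissible, $O\Subset B_1$ a nonempty open set and $\ep>0$. Then there
are an admissible $\widetilde f$ and a number $\widetilde c$ such that:
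\begin{enumerate}
\item[\rm(i)] the set $\{\widetilde f\le\widetilde c\}$ is covered by finitely many
disjoint open subsets of $O$, each of diameter less than $\ep$;
\item[\rm(ii)] $m_{\widetilde f}(\{\widetilde f<\widetilde c\})>m_f(O)-\ep$;
\item[\rm(iii)] $m_{\widetilde f}(A)\le m_f(A^\ep)$ for every Borel set $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $g_0:=f$ and $W_0:=\emptyset$. Suppose that $g_i$ is admissible, that
$W_i\Subset O$ is a finite union of cells of $g_i$ with disjoint closures, and that
$m_{g_i}(O)=m_f(O)$. The open set $O_i:=O\setminus(\overline{W_i}\cup\Crit g_i)$ has
$m_{g_i}$ measure
\[
d_i:=m_f(O)-m_{g_i}(W_i).
\]
By the Vitali covering theorem, there are finitely many balls $B\Subset O_i$ with
disjoint closures, with diameters less than $2^{-i-1}\ep$ and with total mass at
least $d_i/2$, to each of which Lemma \ref{needle} applies. Let $g_{i+1}$ be the
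result of modifying $g_i$ in all these balls, and add the new cells to $W_i$ to
form $W_{i+1}$. The old cells are unaffected, so $d_{i+1}\le(1-c_0/2)d_i$.

The fields $\nu_{g_i}$ and $\nu_{g_{i+1}}$ agree outside compact subsets of the
balls. Their divergences therefore agree outside the balls and give the same mass
to each ball. Thus $m_{g_{i+1}}(O)=m_f(O)$ and, for every Borel set $A$,
\begin{equation}\label{move}
m_{g_{i+1}}(A)\le m_{g_i}\big(A^{2^{-i-1}\ep}\big).
\end{equation}

Stop when $d_i<\ep$, and write $g:=g_i$. Choose $\tau>0$ so small that the sets
$V\cap\{g<c_V-\tau\}$, where $V$ runs over the cells forming $W_i$, still have total
mass greater than $m_f(O)-\ep$. Let $\widetilde c:=\min g-\tau-1$. In each $V$,
replace $g$ by $\beta_V\circ g$, where $\beta_V$ is smooth, $\beta_V'>0$, $\beta_V$ is
the identity near $c_V$, and $\beta_V(c_V-\tau)=\widetilde c$. The resulting function
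$\widetilde f$ is admissible and $\nu_{\widetilde f}=\nu_g$. Moreover,
$\widetilde f>\widetilde c$ outside $W_i$. This gives (i) and (ii), and (iii) follows
from \eqref{move}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
We construct admissible functions $f_j$ and numbers $c_j$, and write
\[
m_j:=m_{f_j},\qquad U_j:=\{f_j<c_j\},\qquad L_j:=\{f_j\le c_j\}.
\]
Let $f_0:=|x|^2$, $c_0:=1/4$ and $a:=m_0(U_0)/2$. Suppose that $m_j(U_j)>a$. Choose an
open set $O_j\Subset U_j\setminus\Crit f_j$ with $m_j(O_j)>a$. Near $\overline{O_j}$,
the measure $m_j$ has a bounded density. Hence there is an $R_j>0$, with
$R_j<R_{j-1}/2$ if $j\ge1$, such that
\begin{equation}\label{thin}
m_j(B(x,2R_j))\le2^{-j}R_j^{n-1}\qquad\text{for all }x\in O_j.
\end{equation}
Apply Lemma \ref{frag} to $f_j$ and $O_j$ with
$\ep_j<\min\{R_j/2,\ m_j(O_j)-a\}$. This gives $f_{j+1}$ and $c_{j+1}$ with
$L_{j+1}\subset O_j$ and $m_{j+1}(U_{j+1})>a$.

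By Lemma \ref{frag}(i), the compact set $Z:=\bigcap_jL_j$ is totally disconnected.
Choose $\lambda_j$ with $e^{\lambda_jf_j}\in\Phi^2(\rn)$, and then $b_j>0$ so small that
\[
u:=\sum_jb_j\left(e^{\lambda_jf_j}-e^{\lambda_jc_j}\right)_+
\]
converges locally uniformly. Then $u\in\Phi^2(\rn)$ is continuous and
$Z(u)=\Sigma(u)=Z$. By Proposition \ref{pA}, $\hn(Z)<\infty$.

By Lemma \ref{m}, a subsequence of $\{m_j\}$ converges weakly to a measure $m$ with
$m(B)\le\hn(\partial B)$ for all balls $B$. For $i\ge j$ we have $m_i(L_j)>a$. So
$m(L_j)\ge a$ for all $j$, and $m(Z)\ge a$. By Lemma \ref{GMT}(iii) and the
Radon--Nikodym theorem, there are a compact set $K\subset Z$ with $\hn(K)>0$ and a
$\delta>0$ such that $m\ge\delta\hn|_K$.

Since $\sum_{i\ge j}\ep_i\le R_j$, Lemma \ref{frag}(iii) and \eqref{thin} give, for all
$x\in K$ and all $j$,
\[
\delta\,\hn(K\cap B(x,R_j))\le m(B(x,R_j))\le m_j(B(x,2R_j))\le2^{-j}R_j^{n-1}.
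\]
So $K$ has lower $(n-1)$-density zero at each of its points. By Lemma
\ref{GMT}(iii), $K$ is purely unrectifiable.
\end{proof}

\section{Proof of Proposition \ref{pC}}\label{s6}

We need an algebraic inequality and an obstacle problem. When $S_k(M)=0$, the
inequality is a refined Kato inequality, of the kind behind the monotonicity
formulas in \cite{MZ22,Xi22}. We keep track of the error term.

\begin{lem}\label{kato}
Let $M\in\Gamma_k$ and $Q:=T_{k-1}M^2$. Then $Q\ge0$, and every eigenvalue of $Q$ is at
most $\frac{n-k}{n}\tr Q+C_{(n)}|M|S_k(M)$.
\end{lem}

\begin{proof}
By continuity, we may assume that $M\in\Gamma_k^\circ$. Fix $i$ and write
$t:=\lambda_i$, $s_j:=S_j(\lambda|i)$ and $S:=S_k(M)=ts_{k-1}+s_k$. The $i$-th
eigenvalue of $Q$ is $a:=t^2s_{k-1}\ge0$. If $k=n$, then $a=tS$ and we are done.

Let $k<n$. Newton's inequalities in $n-1$ variables and the positivity of
$s_0,\dots,s_{k-1}$ give
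\[
s_{k+1}\le b\,\frac{s_k^2}{s_{k-1}},\quad\text{where }
b:=\frac{k(n-k-1)}{(k+1)(n-k)},\qquad\text{and}\qquad
\frac{s_k}{s_{k-1}}\le C|M|.
\]
The second inequality shows that $S/s_{k-1}\le C|M|$. Now $ts_k=tS-a$ and
$s_k^2/s_{k-1}=a-2tS+S^2/s_{k-1}$. Hence
\[
S_{k+1}(M)=ts_k+s_{k+1}\le-(1-b)a+C|M|S.
\]
Taking the trace in $T_kM=SM-Q$, we get $\tr Q=S_1S-(k+1)S_{k+1}$. Since
$(k+1)(1-b)=n/(n-k)$, this yields $\tr Q\ge\frac n{n-k}a-C|M|S$.
\end{proof}

In the next lemma, the regularity comes from the translation argument of Bedford
and Taylor \cite{BT76}. The comparison of masses on a contact set is also a
standard device of pluripotential theory.

\begin{lem}\label{env}
Let $\sigma:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with
$\sigma(0)=0<\sigma(1)$, and let $\omega(r):=\int_0^r\sigma$. Let
$E\subset\overline{B_1}$ be compact and nonempty, and let $d:=\dist(\cdot,E)$. Suppose
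that $u\in\Phi^k(B_4)$ and $0\le u\le\omega(d)$. Put $\chi(x):=10(|x|-2)_+^2$.

Then there are $k$-convex functions $w_\ep\in C^{1,1}_{\rm loc}(\rn)$, $0<\ep\le1$, and
a constant $C$ independent of $\ep$, such that:
\begin{enumerate}
\item[\rm(i)] $w_\ep\ge\chi$, with equality outside $B_4$, and $w_\ep\le\omega(d)$ in
$B_2$;
\item[\rm(ii)] $|\nabla w_\ep|\le w_\ep/r+C\sigma(r)$ on $\rn$ for every $r\in(0,1]$;
\item[\rm(iii)] $w_\ep|D^2w_\ep|\le C|\nabla w_\ep|^2$ almost everywhere in
$B_5\cap\{S_k(D^2w_\ep)>0\}$;
\item[\rm(iv)] $\mu_k[u](E)\le\liminf_{\ep\to0}\int_{\{d<r\}}S_k(D^2w_\ep)$ for every
$r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_\ep(r):=\min\{\sigma(r),r/\ep\}$ for $0<\ep\le1$, and $\sigma_0:=\sigma$. Put
$\omega_\ep(r):=\int_0^r\sigma_\ep$, so that $0\le\omega-\omega_\ep\le\ep$. Take
$\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_3$ and
$|\nabla\zeta|\le2$. For $0\le\ep\le1$ and $y\in E$, define
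\[
f_y:=\zeta\,\omega_\ep(|\cdot-y|)+\chi,\qquad
\psi_\ep:=\min_{y\in E}f_y,\qquad
w_\ep:=\sup\{v\in\Phi^k(\rn):\ v\le\psi_\ep\}.
\]
Since $\psi_\ep$ is continuous, the upper regularization of $w_\ep$ is a competitor in
this supremum. So $w_\ep\in\Phi^k(\rn)$. The convex function $\chi$ is a competitor too,
which gives (i). Also $w_0-\ep\le w_\ep\le w_0$.

\emph{Regularity and {\rm(ii)}.}
Let $\ep>0$. The function $\sigma_\ep$ is concave, and $\sigma_\ep(r)\ge\sigma(1)r$ for
$r\le1$. By concavity, the map $x\mapsto\sigma_\ep(|x|)x/|x|$ has modulus of continuity
$3\sigma_\ep$. Hence $|\nabla f_y(x+z)-\nabla f_y(x)|\le C\sigma_\ep(|z|)$ for $|z|\le1$.
For $\theta\in(0,1)$ and $|z|\le1$, it follows that
\begin{equation}\label{semi}
(1-\theta)F(x-\theta z)+\theta F(x+(1-\theta)z)
-C\theta(1-\theta)|z|\sigma_\ep(|z|)\le F(x)
\end{equation}
holds for $F=f_y$, and therefore for $F=\psi_\ep$. For $F=w_\ep$, the left side of
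\eqref{semi} is then a $k$-convex function of $x$ that lies below $\psi_\ep$. So
\eqref{semi} holds for $F=w_\ep$ as well.

Since $\sigma_\ep(|z|)\le|z|/\ep$, the function $w_\ep-C|x|^2/\ep$ is concave. Together
with $\Delta w_\ep\ge0$, this shows that $D^2w_\ep$ is bounded, so
$w_\ep\in C^{1,1}_{\rm loc}$. Subtract $F(x)$ in \eqref{semi}, divide by $\theta$ and let
$\theta\to0$. We obtain
\[
0\le w_\ep(x+z)\le w_\ep(x)+\nabla w_\ep(x)\cdot z+C|z|\sigma(|z|).
\]
Taking $z$ of length $r$, opposite to the gradient, gives (ii).

\emph{Proof of {\rm(iii)}.}
At almost every $x$, the function $w_\ep$ has a second order Taylor polynomial $\pi$,
with Hessian $D^2w_\ep(x)\in\Gamma_k$. Let $x\in B_5$ be such a point, with
$S_k(D^2w_\ep(x))>0$. Then $D^2w_\ep(x)\in\Gamma_k^\circ$.

We claim that $w_\ep(x)=\psi_\ep(x)$. Otherwise, consider
$\pi_1:=\pi-2\tau|\cdot-x|^2+\tau r^2/2$. For small $\tau$ and then small $r$, this
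polynomial is $k$-convex, lies below $\psi_\ep$ in $B(x,r)$, and lies below $w_\ep$ near
$\partial B(x,r)$. Replacing $w_\ep$ by $\max\{w_\ep,\pi_1\}$ in $B(x,r)$ gives a
competitor that is larger at $x$. This is a contradiction.

So, for some $y\in E$, we have $w_\ep\le f_y$ with equality at $x$. Hence
$\nabla w_\ep(x)=\nabla f_y(x)$ and $D^2w_\ep(x)\le LI$, where $L$ is a Lipschitz constant
for $\nabla f_y$ near $x$. As the trace is nonnegative, $|D^2w_\ep(x)|\le CL$. There are
three cases.

If $x\in E$, then $w_\ep(x)=0$ and there is nothing to prove. If $x\in B_2\setminus E$,
put $r:=|x-y|$. Then $w_\ep(x)\le r\sigma_\ep(r)$ and $|\nabla w_\ep(x)|=\sigma_\ep(r)$. By
concavity we can take $L=2\sigma_\ep(r)/r$, and (iii) follows. If $2\le|x|<5$, then
$w_\ep(x)$ and $L$ are at most $C$. The radial derivative of $f_y$ at $x$ is at least
$\sigma(1)/3$ when $|x|\le3$, and at least $20-2\omega(5)\ge10$ when $|x|\ge3$. Thus (iii)
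holds in this case as well.

\emph{Proof of {\rm(iv)}.}
We have $u\le5<\chi$ where $3\le|x|<4$. So $\max\{u,\chi\}$, continued by $\chi$, is a
competitor for $w_0$. Thus $w_0\ge u$ in $B_4$. Moreover, $w_0$ is continuous, being a
uniform limit of the $w_\ep$, and $w_0=0$ on $E$.

For $t>0$, the function $v_t:=\max\{u+t,w_0\}$ equals $u+t$ in the neighborhood
$B_4\cap\{w_0<t\}$ of $E$. Hence $\mu_k[v_t](E)=\mu_k[u](E)$. As $t\to0$, $v_t\to w_0$
uniformly in $B_4$. Since $E$ is compact, weak continuity gives
$\mu_k[u](E)\le\mu_k[w_0](E)$. Since $\{d<r\}$ is open and $w_\ep\to w_0$, weak continuity
now gives (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pC}]
Suppose that (i) fails. By Egorov's theorem, there is a compact $E\subset Z(u)$ with
$\mu_k[u](E)>0$ on which $r^{-1}\sup_{B(x,r)}u\to0$ uniformly. After passing to a piece of
$E$, translating and dilating, we may assume that $E\subset\overline{B_1}$ and
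$B_4\Subset D$. The function
\[
e(r):=\sup\{u(z)/|z-y|:\ y\in E,\ z\in B_4,\ 0<|z-y|\le r\}
\]
is bounded and nondecreasing, and it tends to $0$ with $r$. It has a bounded, concave,
nondecreasing majorant $\sigma\not\equiv0$ that is continuous and vanishes at $0$. By
concavity, $\int_0^r\sigma\ge r\sigma(r)/2$. So, after multiplying $u$ and $\sigma$ by
suitable positive constants, we are in the situation of Lemma \ref{env}. If (ii) fails,
we arrive in the same way at Lemma \ref{env} with $\sigma(r)=\min\{1,r^{1/k}\}$ and
$\mu_k[u](E)>0$.

Write $w:=w_\ep$. By Lemma \ref{env}(iv), we reach a contradiction in either case once we
show that
\begin{equation}\label{goal}
\int_{\{d<r\}}S_k\ \longrightarrow\ 0\qquad\text{as }r\to0,\text{ uniformly in }\ep.
\end{equation}
The constants below do not depend on $\ep$ or on $\delta\in(0,1]$. Near $\partial B_5$, the
function $w=\chi$ is smooth and has no critical points. So the fluxes through
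$\partial B_5$ of all the fields used below are bounded. In particular,
$\int_{B_5}S_k\le C$.

\emph{Part {\rm(i)}.}
Consider the field
\[
Y:=\log(q+\delta)\,T_{k-1}\nabla w+\frac{2w}{q+\delta}\,T_k\nabla w .
\]
Apply \eqref{div} with $j=k$ and with $j=k+1$. The terms containing $P_k$ cancel, and we
get
\[
\dv Y=\left[k\log(q+\delta)+\frac{2q}{q+\delta}\right]S_k+2wR,\qquad
R:=\dv\frac{T_k\nabla w}{q+\delta}.
\]
Since $T_kM=S_kM-Q$, with $Q$ as in Lemma \ref{kato},
\[
R=\frac{S_1S_k-\tr Q}{q+\delta}
+\frac{2\langle Q\nabla w,\nabla w\rangle-2S_k\langle M\nabla w,\nabla w\rangle}
{(q+\delta)^2}.
\]
The hypothesis $k\ge n/2$ says that $2(n-k)/n\le1$. So Lemma \ref{kato} gives
$R\le C|M|S_k/(q+\delta)$. By Lemma \ref{env}(iii), $wR\le CS_k$ almost everywhere in
$B_5$. Integrating $\dv Y$ over $B_5$, we conclude that
\begin{equation}\label{carl}
\int_{B_5}\log(q+\delta)\,S_k\ge-C.
\end{equation}
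By (i) and (ii) of Lemma \ref{env}, $q\le C$ in $B_5$, and $q\le C\sigma(r)^2$ in $\{d<r\}$
for $r\le1$. Take $\delta:=\sigma(r)^2$ in \eqref{carl}. For small $r$, this gives
\[
\log\frac1{C\sigma(r)^2}\int_{\{d<r\}}S_k\le C,
\]
which proves \eqref{goal}.

\emph{Part {\rm(ii)}.}
Lemma \ref{env}(ii), with $r=w^{k/(k+1)}$, shows that $q^{(k+1)/2}\le Cw$ where $0<w\le1$.
This set lies in $B_3$. Integrate \eqref{X} over $B_5$ with $j=k-1$, and let
$\delta\to0$. Since $P_{k-1}\ge0$, and $P_{k-1}=0$ where $q=0$, we get
\[
\int_{\{0<w<1\}}\frac{P_{k-1}}{w}\le
C\int_{B_5\cap\{q>0\}}\frac{P_{k-1}}{q^{(k+1)/2}}\le C.
\]
For $r<1$, test the identity $kS_k=\dv(T_{k-1}\nabla w)$ on
$\varphi:=(-\log\max\{w,r\})_+$. This function is Lipschitz, nonnegative and compactly
supported. It equals $\log(1/r)$ on $\{d<r\}$, because $w\le\omega(d)\le d$ there. Hence
\[
k\log\frac1r\int_{\{d<r\}}S_k\le k\int\varphi S_k
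=\int_{\{r<w<1\}}\frac{P_{k-1}}w\le C,
\]
and \eqref{goal} follows again.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

It remains to apply Propositions \ref{pA}, \ref{pB} and \ref{pC} to the function $u_K$.

\begin{proof}[Proof of Theorem \ref{main}]
The supremum in \eqref{uK} vanishes on $K$ and is taken over subharmonic functions. By
Cartan's theorem, it differs from $u_K$ only on a polar set, and polar sets have Hausdorff
dimension at most $n-2$; see \cite[Sections 5.7 and 5.9]{AG01}. Thus
\begin{equation}\label{polar}
\hn(K\setminus Z(u_K))=0.
\end{equation}
The measure $\mu_K$ is supported in $K$ and vanishes in the interior of $Z(u_K)$. Therefore
\[
\supp\mu_K\subset[K\cap\Sigma(u_K)]\cup[K\setminus Z(u_K)].
\]
By Remark \ref{glue}, there is a nonnegative function in $\Phi^k(\rn)$ that agrees with $u_K$
near $K$. Proposition \ref{pA}, applied to this function, and \eqref{polar} give (i) and
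(ii).

For (iii), take the function $u$ and the purely unrectifiable compact set $K\subset Z(u)$
from Proposition \ref{pB}. After a similarity and multiplication by a constant, we may assume
that $Z(u)\subset\Omega$ and $u\le1$ in $\Omega$. Then $u\le u_K$.

Let $x\in K\cap Z(u_K)$. Since $Z(u)$ is compact and totally disconnected, $x$ has arbitrarily
small open neighborhoods $V\Subset\Omega$ with $u>0$ on $\partial V$. For such a $V$, choose
$\tau>0$ so small that $\pi(y):=\tau(1+|y|^2)$ is less than $u$ near $\partial V$. The function
$v:=\max\{u_K,\pi\}$ equals $u_K$ near $\partial V$. It equals $\pi$ near $x$, because $u_K$ is
upper semicontinuous. By Lemma \ref{mass}, $\mu_K(V)=\mu_2[v](V)>0$. This shows that
\[
K\cap Z(u_K)\subset\supp\mu_K\subset K,
\]
and (iii) follows from \eqref{polar}.

For (iv), recall that $\nabla u_K\in BV_{\rm loc}(\Omega)$. Let $J$ be the rectifiable set given
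by Lemma \ref{GMT}(ii) for this field. Let $x\in Z(u_K)\setminus J$, let $p$ be the corresponding
vector, and let $a(r)$ be the mean of $u_K$ over $B(x,r)$. Then $a(r)\to u_K(x)=0$ as $r\to0$.
Moreover, since $y-x$ has mean zero on $B(x,r)$,
\[
a'(r)=\frac1{|B(x,r)|}\int_{B(x,r)}[\nabla u_K(y)-p]\cdot\frac{y-x}{r}\,dy
\ \longrightarrow\ 0.
\]
By the sub-mean value property, $\sup_{B(x,r)}u_K\le2^na(2r)=o(r)$. Proposition \ref{pC}(i) now
gives $\mu_K(Z(u_K)\setminus J)=0$. Hence $\mu_K$ is carried by $J\cup[K\setminus Z(u_K)]$, which
is rectifiable by \eqref{polar}.
\end{proof}

\end{document}
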